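\documentclass[11pt]{article}

\usepackage[margin=1.10in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\oo}{{\circ\circ}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

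\title{Closed-String Mirror Reconstruction without Neck Stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of Groman's reconstruction theorem for Maslov-zero
Lagrangian torus fibrations on symplectic Calabi--Yau four-manifolds which
are closed or geometrically of finite type. The theorem builds a normal
Gorenstein analytic surface from relative symplectic cohomology and compares
the Floer groups with its reflexive polyvector fields. Over the regular locus
we replace neck stretching by a count of half-cylinders with boundary on one
fiber, which generically bounds no holomorphic discs. Near a singular fiber we
replace the local Floer theory of Reeb orbits by the Mayer--Vietoris sequence
for cutting a strip off a polygon. The same sequence identifies the affinoid
domains along which the mirror is glued.
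\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi:M\to B$ be a Lagrangian torus fibration, possibly with singular
fibers, on a symplectic Calabi--Yau four-manifold. The proposal of Strominger,
Yau and Zaslow \cite{SYZ}, in the form given to it by Kontsevich and Soibelman
\cite{KS}, predicts a non-Archimedean analytic surface fibered over the same
base. The closed-string approach looks for the functions and polyvector fields
of this surface in the relative symplectic cohomology groups
\[
 \cF^*(P)=SH^*_M(K_P;\Lambda),\qquad K_P=\pi^{-1}(P),\qquad A_P=\cF^0(P),
\]
where $P\subset B$ is compact.

Groman and Varolg\"unes carried this out for symplectic cluster manifolds by
computing local models \cite{GV}. Groman \cite{G} then proved a reconstruction
theorem which assumes no model for the singular fibers. His proof combines the
deformation theory of \cite{Gdepth}, a neck-stretching argument, and the local
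Floer theory of Reeb orbits developed in \cite{Gind}. In this paper we prove
the same theorem without these three inputs. Theorems~\ref{thm:regular}
and~\ref{thm:main} below are Theorems~1.1 and~1.2 of \cite{G}.

\subsection{Reconstruction over the regular locus}

Throughout, $(M^4,\omega)$ is closed or geometrically of finite type and
$c_1(M)=0$. The map $\pi$ is proper and $B$ is a surface. Over a connected
oriented open subset $B_\reg$ the fibers of $\pi$ form a bundle of Maslov-zero
Lagrangian tori. We assume that the trivialization of the canonical bundle
defined by these tori extends to $M$, and use it for gradings. The Novikov
field $\Lambda$ has a ground field $\kk$ of characteristic zero, and
$|T^a|=e^{-a}$.

A \emph{regular polytope} is a compact convex polytope of any dimension, with
rational facet directions, in an integral affine chart of $B_\reg$. Such a
chart has a dual analytic torus with coordinates $z_1,z_2$, valuation map
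$\Log=(-\log|z_1|,-\log|z_2|)$ and volume form
$\Omega_0=d\log z_1\wedge d\log z_2$. We write $\cA^*(Q)$ for the polyvector
fields on $\Log^{-1}(Q)$, with BV operator $\Delta_0=\diver_{\Omega_0}$.

\begin{theorem}[Reconstruction over the regular locus]\label{thm:regular}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fix an action--angle chart around a regular polytope $P$. For the regular
polytopes $Q\subset P$ there are isometric isomorphisms of BV algebras
$\cF^*(Q)\simeq\cA^*(Q)$ which commute with restriction and respect the
tropical markings.
\item Floer restriction glues the strict affinoids $Y_Q=\Sp A_Q$ into a smooth
rigid surface $Y_\reg$. There is a continuous proper surjection
$p_\reg:Y_\reg^{\rm Berk}\to B_\reg$ with $p_\reg^{-1}(Q)=Y_Q^{\rm Berk}$, and
finite covers by regular polytopes pull back to admissible covers.
\item There are a nowhere-vanishing two-form $\Omega_\reg$ and natural BV
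isomorphisms $\cF^*(Q)\simeq\Gamma(Y_Q,\wedge^*T_{Y_\reg})$, with operator
$\diver_{\Omega_\reg}$ on the right. In an oriented chart, \textup{(i)}
identifies $p_\reg$ with $\Log$ and $\Omega_\reg$ with $\Omega_0$. The triple
$(Y_\reg,p_\reg,\Omega_\reg)$ depends on no auxiliary choice.
\end{enumerate}
\end{theorem}

The tropical marking is the identification of leading terms recalled after
Corollary~\ref{cor:leading}.

\subsection{Extension across singular values}

Assume now that the points of $B\setminus B_\reg$ are isolated. Let $P$ be a
closed disk whose only singular value is an interior point $s$. The following
conditions come from \cite{G}.
\begin{itemize}[leftmargin=4em]
\item[$(G_\partial)$] The boundary of $P$ consists of at least three segments
of rational direction, meeting in convex Delzant corners. Near $\partial P$ the
affine structure is conical and its Euler field points outward.
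\item[$(G_{\rm rad})$] The conical structure extends to $P\setminus\{s\}$. Its
flow shrinks $P=P_1$ through nested homothetic polygons $P_r$, $0<r\le1$, which
form a neighborhood basis of $s$.
\item[$(T)_j$] The map $H^j(K_P;\kk)\to H^j(L;\kk)$ is injective, where $L$ is
a regular fiber near $\partial P$.
\end{itemize}
Let $\cP$ be the collection of regular polytopes and of disks satisfying
$(G_\partial)$, $(G_{\rm rad})$, $(T)_0$ and $(T)_1$. For a normal surface $Y$
put $\PV^{[q]}_Y=(\wedge^qT_Y)^{**}$, with value zero for $q<0$.

\begin{theorem}[Global reconstruction]\label{thm:main}
Assume that each singular value lies in a disk satisfying $(G_\partial)$,
$(G_{\rm rad})$, $(T)_0$, $(T)_1$ and $(T)_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(Y_\reg,p_\reg)$ is the part over $B_\reg$ of a normal
Gorenstein rigid surface $Y$ with a continuous proper surjection
$p:Y^{\rm Berk}\to B$. The space $Y^{\rm Berk}$ has no boundary, and the open
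sets with Stein preimage form a basis of $B$. The form $\Omega_\reg$ has a
unique extension to a trivialization $\Omega$ of the canonical sheaf.
\item For $Q\in\cP$, the space $Y_Q=\Sp A_Q$ is an affinoid domain in $Y$ and
$p^{-1}(Q)=Y_Q^{\rm Berk}$, compatibly with restriction. Finite covers in $\cP$
pull back to admissible affinoid covers.
\item There are injective BV homomorphisms
\[
 \Sigma_Q:\cF^*(Q)\longrightarrow\Gamma(Y_Q,\PV_Y^{[*]}),\qquad Q\in\cP,
\]
where the target carries $\diver_\Omega$, defined on the smooth locus. They
commute with restriction and extend the comparison of
Theorem~\ref{thm:regular}. They are bijective outside degree one. The cokernel
in degree one has finite length and is supported at the singular points of
$Y_Q$. Hence $\Sigma_Q$ is an isomorphism if $Y_Q$ is smooth.
\end{enumerate}
\end{theorem}

\subsection{Idea of the proof}

\paragraph{The regular locus.}
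Modulo a small power of $T$, the Floer theory of a regular polytope is that of
$T^*L$. One has to show that the higher-order terms do not change the answer.
It is enough to do this for a single fiber $L$, because a class over a polytope
is detected at the vertices. For generic $J$ the fiber bounds no holomorphic
discs. The count of half-cylinders which gives Viterbo's isomorphism on $T^*L$
therefore defines a chain map on $M$ itself. This map is a quasi-isomorphism to
leading order, and so it is a quasi-isomorphism. The product and the BV
operator are then put in standard form by a change of coordinates.

\paragraph{The singular locus.}
Cut a thin strip off one edge of a polygon. The strip and the line of the cut
are regular polytopes, so two of the four terms in the Mayer--Vietoris sequence
are known. A Laurent monomial on the cut either stays bounded on the strip or
decays toward the interior of the polygon. In the second case it extends by
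zero modulo $T^\eps$. The sequence is therefore short exact modulo $T^\eps$,
and we can cut along every edge without losing a class. Only constant orbits
survive restriction to the interior, and these are controlled by $(T)_j$. No
corner is rounded and no Reeb orbit is used.

Once classes are detected at the vertices, Mayer--Vietoris solves additive
Cousin problems with bounds. One such problem produces a function for each
edge. The snake lemma then shows that the two sides of a cut are the Laurent
and Weierstrass domains of this function. The permitted width of a cut depends
only on the affine geometry, so the cuts can be continued down to $s$.

\paragraph{Earlier work.}
The three arguments just described, in Sections~\ref{subsec:fiber},
\ref{subsec:strip} and~\ref{subsec:shallow}, are the contribution of this
paper. Their ingredients have precedents. The half-cylinder map is Abouzaid's
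\cite{A}. Tonkonog and Varolg\"unes constructed closed--open maps with supports
for Lagrangians bounding no discs \cite{TV}, and \cite{GV} suggests using such
maps to compare with the family Floer mirror. A Hartogs theorem for nodal
fibers is proved in \cite{GV}. The energy barrier of Section~\ref{sec:windows}
is due to Usher and Hein \cite{U,He}. The two propositions of that section are
variants of results in \cite{Gind,Gdepth}, and we prove them directly.

We keep from \cite{G} the plan of detecting classes at vertices and building
$A_P$ from edge functions. Lemmas~\ref{lem:approx} and~\ref{lem:topology}, the
comparison of volume forms, the basis argument in Section~\ref{subsec:basis},
the comparison of two radial families, and the commutative algebra of
Section~\ref{sec:higher} follow that paper. Their proofs are included, and no
result of \cite{G} is assumed.

\subsection{Organization of the paper}

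Section~\ref{sec:background} lists the results we quote, and
Section~\ref{sec:windows} treats Floer theory modulo a small power of $T$.
Theorem~\ref{thm:regular} is proved in Section~\ref{sec:regular}. For a polygon
around a singular value we prove detection in Section~\ref{sec:detection},
determine the degree-zero algebra in Section~\ref{sec:algebra}, and extend the
projection in Section~\ref{sec:radial}. Section~\ref{sec:higher} treats the
other degrees and completes the proof of Theorem~\ref{thm:main}.

\section{Background in Floer theory}\label{sec:background}

We use the Floer theory of \cite{V1,AGV}, with the sign conventions of
\cite{G}. Since $c_1(M)=0$, generic data give transversality and exclude sphere
bubbling from moduli spaces of dimension at most one. When $M$ is noncompact
all data are dissipative, with a fixed profile at infinity up to additive
constants and the weights of the ends; see \cite[Appendix~C]{AGV}.

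\subsection{Symplectic cohomology with supports}

Let $\Lambda_0$ be the valuation ring of $\Lambda$ and $\Lambda_{>0}$ its
maximal ideal. For a nondegenerate Hamiltonian $H$, the complex $CF^*(H)$ is
free over $\Lambda_0$ on the one-periodic orbits. The differential,
continuation maps, product and BV operator count solutions for monotone data
with weight $T^{E_{\rm top}}$, where $E_{\rm top}\ge E_{\rm geo}\ge0$. For a
cylinder from $\gamma_-$ to $\gamma_+$,
\begin{equation}\label{eq:energy}
 E_{\rm top}(u)=\int u^*\omega+\int_{\gamma_+}H_+-\int_{\gamma_-}H_-
 =E_{\rm geo}(u)+\int(\partial_sH_s)(u)\,ds\,dt.
\end{equation}
For compact $K\subset M$, let $C(K)$ be the $T$-adically completed telescope of
a cofinal sequence of Hamiltonians which are negative on $K$. This complex is
torsion-free, and $SH^*_M(K;\Lambda)=H^*(C(K))\otimes\Lambda$. For $\eps>0$ put
\[
 H^*_\eps(K)=H^*(C(K)/T^\eps)=\varinjlim_{H|_K<0}H^*(CF^*(H)/T^\eps).
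\]
All these groups are BV algebras, and restriction and reduction modulo $T^\eps$
are BV homomorphisms. Over $\Lambda$ there is a unit, preserved by restriction
\cite{TV,AGV,V2}. For compact $Z\subset B$ we abbreviate $C(K_Z)$ and
$H_\eps^*(K_Z)$ to $C(Z)$ and $H^*_\eps(Z)$.

\begin{theorem}[Varolg\"unes \cite{V1,V2}]\label{thm:MV}
Suppose that the compact sets $K_1,K_2$ are preimages of compact sets under a
smooth map $M\to\bR^k$ with Poisson commuting components. Then restriction is a
quasi-isomorphism from $C(K_1\cup K_2)$ to the homotopy fiber of
$C(K_1)\oplus C(K_2)\to C(K_1\cap K_2)$.
\end{theorem}

This gives Mayer--Vietoris sequences for $H^*(C(\cdot))$ and, by
torsion-freeness, for $H^*_\eps$. It applies to compact sets $Z_1,Z_2\subset B$
with boundary in $B_\reg$. Indeed, each is the zero set of a function which is
smooth on $B_\reg$ and locally constant outside a compact part of $B_\reg$, and
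the pullbacks of such functions commute.

\subsection{The cotangent bundle of the torus}

Let $L$ be a two-torus and $Q$ a polytope in the base of $T^*L$. Put
$s_Q(m)=\min_{b\in Q}\langle m,b\rangle$ for $m\in H_1(L;\bZ)$. The algebra
$A(Q)=\cA^0(Q)$ consists of the Laurent series $\sum a_mz^m$ which converge for
the norm $\max_m|a_m|e^{-s_Q(m)}$. Using the frame $E_i=z_i\partial_{z_i}$ we
have $\cA^*(Q)=A(Q)\otimes_\kk H^*(L;\kk)$. The norm on $Q$ is the maximum of
the norms at the vertices of $Q$. Every unit of $A(Q)$ has the form
\begin{equation}\label{eq:units}
 cz^m(1+h),\qquad c\in\Lambda^\times,\quad\|h\|<1.
\end{equation}
Superscripts $\circ$ and $\oo$ denote closed and open unit balls.

\begin{theorem}[Viterbo, Abouzaid \cite{A}; Groman--Varolg\"unes
{\cite[\S5]{GV}}]\label{thm:torus}
For $M=T^*L$ there are BV isomorphisms
$H^*_\eps(Q)\simeq\cA^*(Q)^\oo/T^\eps$, natural in $Q$. For $Q=\{0\}$ the
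isomorphism counts Floer half-cylinders with boundary on the zero section,
recording the class and the base point of the boundary loop.
\end{theorem}

We recall how this form follows from the unweighted theorem. Abouzaid's count
of half-cylinders is a BV isomorphism from $SH^*(T^*L;\kk)$ to the homology of
the free loop space, which is $\kk[H_1(L;\bZ)]\otimes H^*(L;\kk)$. By
exactness, all Novikov weights are determined by actions. A strictly convex
function of the action coordinates has at most one torus of orbits in each
winding class. That torus contributes $H^*(L;\kk)$, and its action is the
Legendre transform of the function. When the function increases to the
indicator of $Q$, the action in the class of $z^m$ decreases strictly to
$-s_Q(m)$. The direct limit is therefore the open ball.

\subsection{Discs, small Hamiltonians and approximation}

We quote two further facts.

\begin{theorem}[Lazzarini \cite{La1,La2}]\label{thm:discs}
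If a compact Lagrangian bounds a nonconstant $J$-holomorphic disc, then it
bounds a simple one.
\end{theorem}

For a Maslov-zero torus in $M$, the moduli space of simple discs has expected
dimension $-1$, and that of simple spheres has expected dimension $-2$. For
generic $J$ there are thus no nonconstant discs or spheres.

\begin{theorem}[{Floer--Morse comparison; see \cite[\S7]{SZ}, \cite[\S7]{HS}}]
\label{thm:morse}
Fix a compact region of $M$ and a time-independent $J$ on it. Consider an
autonomous Hamiltonian, or a homotopy of such, which is sufficiently
$C^2$-small there. Its one-periodic orbits in the region are critical points.
Its Floer solutions in the region with energy below a uniform threshold are
independent of $t$, and are regular whenever they are regular as Morse
trajectories.
\end{theorem}

The next lemma passes from a single window to the completed theory.

\begin{lemma}\label{lem:approx}
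Let $\phi:C\to D$ be a map of complete torsion-free complexes over $\Lambda_0$.
Suppose that $H^j(D)$ is the open unit ball of a Banach space, and that
$H^j(C/T^\eps)\to H^j(D/T^\eps)$ is injective for one $\eps>0$. Then $\phi$
identifies $H^j(C)$ with the open unit ball of a closed subspace.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle with $\phi[c]\in T^\eps H^j(D)$. By hypothesis
$c=dy+T^\eps c_1$, and $c_1$ is again a cocycle. If $\phi[c]=0$, then
$\phi[c_1]=0$ and we can iterate. This gives $c=d\sum_kT^{k\eps}y_k$, so $\phi$
is injective on $H^j(C)$. If $\phi[c]$ is divisible by $T^\lambda$ with
$\lambda\le\eps$, the same step applied to $T^{\eps-\lambda}c$ shows that $[c]$
is divisible by $T^\lambda$. By iteration this holds for every $\lambda$. Hence
the image is the open unit ball of its $\Lambda$-span. That span is complete
because the module of cocycles is complete.
\end{proof}

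\section{Locality in short windows}\label{sec:windows}

A Floer solution of small energy cannot cross a region without periodic orbits.
We use this twice: to compare a regular polytope with its model in $T^*L$, and
to compute restriction from a compact set to a subset of its interior.

\subsection{Walls}

A \emph{wall} is a compact region $W=\{-1\le\rho\le1\}$, on which $d\rho\ne0$,
separating a relatively compact \emph{inside} from an \emph{outside}. Choose
$h=\kappa\rho$ with $\kappa>0$ so small that $\lambda h$ has no one-periodic
orbit in $W$ for $1\le\lambda\le2$. Floer data are \emph{standard} if on $W$
their Hamiltonian one-form is the sum of $h\beta$ and a one-form on the domain.
Here $\beta=\lambda(s)dt$ with $1\le\lambda\le2$ along the cylindrical ends.
The form $\beta$ and the almost complex structures on $W$ are taken from fixed
$C^\infty$-bounded sets. The value $\lambda=2$ allows for the output of the
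product.

If $K$ lies inside $W$, standard Hamiltonians are cofinal among those negative
on $K$, since we may add large constants on $W$. The continuation maps, the
product and the BV operator can all be computed with standard data.

\begin{lemma}[Usher, Hein]\label{lem:wall}
There is $\hbar>0$ such that no solution for standard data with
$E_{\rm geo}<\hbar$ meets $\{\rho=0\}$. The domain may be a cylinder, a pair of
pants, or a half-cylinder with boundary on a Lagrangian disjoint from $W$.
\end{lemma}

\begin{proof}
Let $u$ have energy $E$, and let $|\rho(u(z))|\le1/2$. Fix $a>0$ such that the
ball of radius $2a$ about any such point $u(z)$ lies in $W$. The graph of $u$
over the disc $D_r(z)$ is pseudoholomorphic, and the part of it which projects
to $W$ has area $O(r^2+E)$. Suppose that $u(D_{r/2}(z))$ leaves the ball of
radius $a$. Then the graph passes through the centers of about $a/r$ disjoint
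balls of radius $r/4$, and by monotonicity its area is at least a fixed
multiple of $ar$. Fix $r$ so small that this is impossible for $E\le r^2$. Then
$D_{r/2}(z)$ maps into $W$, and in particular misses the boundary of the
domain. At small energy there is no bubbling on this disc. By elliptic
estimates, $|du-X_h\otimes\beta|(z)$ tends to zero uniformly as $E\to0$.

Now suppose that $\rho(u(z))=0$. Join $z$ by a path of bounded length to a
circle $\{s\}\times S^1$ on a cylindrical end. Since $d\rho(X_h)=0$, the
estimate keeps both the path and the circle in $\{|\rho|\le1/2\}$ when $E$ is
small. The circle is then an approximate orbit of $\lambda h$. Letting $E\to0$
produces a one-periodic orbit in $W$, which is a contradiction.
\end{proof}

Let $\eps\le\hbar$. For standard $H$, the complex $CF^*(H)/T^\eps$ is the direct
sum of an \emph{inner} and an \emph{outer} complex. The operations respect this
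splitting, and on the inner complex they depend only on the data on and inside
$W$. If $K$ lies inside $W$ and $H|_K<0$, then
\begin{equation}\label{eq:outer}
 \text{the outer summand maps to zero in }H^*_\eps(K).
\end{equation}
To see this, continue $H$ to a Hamiltonian which is still negative on $K$ and
equals $H+\eps$ on and outside $W$. By \eqref{eq:energy} every outer
continuation solution has $E_{\rm top}\ge\eps$.

\begin{proposition}\label{prop:local}
Fix an action--angle chart around a regular polytope $P$. For small $\eps$
there are BV isomorphisms $H^*_\eps(Q)\simeq\cA^*(Q)^\oo/T^\eps$, natural for
the regular polytopes $Q\subset P$.
\end{proposition}

\begin{proof}
Take for $W$ the preimage of an annulus surrounding $P$ in the chart. The chart
identifies $W$ and its inside with a region of $T^*L$, preserving gradings. By
\eqref{eq:outer}, the group $H^*_\eps(Q)$ is the direct limit of the inner
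cohomologies, both in $M$ and in $T^*L$. These agree, together with their
operations and restriction maps. Apply Theorem~\ref{thm:torus}.
\end{proof}

\subsection{Restriction to the interior}

Put $R_\eps=\Lambda_{>0}/T^\eps\Lambda_{>0}$. Ordinary cohomology has
coefficients in $\kk$.

\begin{proposition}\label{prop:constant}
Let $N_1,N_2$ be compact domains with smooth boundary, and let $K_1,K_2,K_3$ be
compact sets with
\[
 N_1\subset\inte K_1,\qquad K_1\subset K_2\subset\inte N_2,\qquad
 N_2\subset\inte K_3.
\]
For all small $\eps$ there are maps
\[
 H^*_\eps(K_3)\xrightarrow{\ \mathsf r_2\ }H^*(N_2)\otimes R_\eps
 \xrightarrow{\ \mathsf i\ }H^*_\eps(K_2)\xrightarrow{\ \rm res\ }
 H^*_\eps(K_1)\xrightarrow{\ \mathsf r_1\ }H^*(N_1)\otimes R_\eps
\]
such that $\mathsf i\,\mathsf r_2$ is Floer restriction and
$\mathsf r_1\,{\rm res}\ \mathsf i$ is ordinary restriction.
\end{proposition}

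\begin{proof}
Choose a Morse function $f$ near $N_2$ with regular sublevel sets
$N_k=\{f\le k\}$, and a time-independent $J$ there for which $f$ is
Morse--Smale. Take $\delta$ small and put $N_k^+=\{f\le k+2\delta\}$. We may
assume that $N_1^+\subset K_1$, $N_2^+\subset K_3$, and that $f$ has no
critical value in $[k,k+3\delta]$. The regions
$W_k=\{k+\delta\le f\le k+2\delta\}$ are walls.

Fix a small $\kappa>0$. Let $g_k$ be a $C^2$-small nondecreasing function which
is zero up to $k$, has slope $\kappa$ on $[k+\delta,k+2\delta]$, and is
constant after $k+3\delta$. Let $\cG_k$ be the directed set of nondegenerate
Hamiltonians whose restriction to $N_k^+$ is
\[
 G_{k,\eta}=g_k(f)+\eta(f-3)\qquad\text{for some }0<\eta\le\kappa.
\]
They are standard on $W_k$, with $h=\kappa f$. Take $\eps$ below the thresholds
of Lemma~\ref{lem:wall} and Theorem~\ref{thm:morse}. Only solutions of energy
less than $\eps$ will matter.

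The inner complex of $G=G_{k,\eta}$ is the Morse complex of $f|_{N_k}$, in
which a trajectory from $y$ to $y'$ has weight $T^{G(y')-G(y)}$. Consider
continuation to a larger function $G'$ through increasing functions of $f$. The
solutions are reparametrized gradient lines of $f$, and only the constant ones
are rigid. The continuation map is therefore $y\mapsto T^{G'(y)-G(y)}y$. Send
$y$ to $y\otimes T^{-G(y)}$ and let $\eta\to0$. This identifies the inner part
of the direct limit over $\cG_k$ with $H^*(N_k)\otimes R_\eps$.

A Hamiltonian negative on $K_3$ lies below a member of $\cG_2$, and one
negative on $K_1$ lies below a member of $\cG_1$. Continuation followed by
projection to the inner part defines $\mathsf r_2$ and $\mathsf r_1$. Members
of $\cG_2$ are negative on $K_2$, which defines $\mathsf i$. The first
assertion follows from \eqref{eq:outer}.

For the second, continue $G_{2,\eta}$ to $G_{2,\eta}+g_1(f)$, which extends to
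a member of $\cG_1$. This homotopy is standard on $W_2$, so the formula above
applies to it. After projection to the inner part for $W_1$, it fixes the
critical points in $N_1$ and kills the others. This is the Morse model of
ordinary restriction.
\end{proof}

\section{Reconstruction over the regular locus}\label{sec:regular}

We first compute the Floer cohomology of one fiber to all orders. This controls
the vertices of a polytope, and hence the polytope. We then choose coordinates
and glue.

\subsection{A single fiber}\label{subsec:fiber}

\begin{proposition}\label{prop:fiber}
For $b\in B_\reg$ there is a $\Lambda_0$-linear isomorphism
$\cV:H^*(C(b))\to\cA^*(b)^\oo$ with $\cV\Delta=\pm\Delta_0\cV$ in degree two.
In particular, $\cF^2(b)$ contains a nonzero $\Delta$-closed class.
\end{proposition}

\begin{proof}
Center the chart at $b$ and put $L=\pi^{-1}(b)$. By Theorem~\ref{thm:discs},
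choose $J$ with no nonconstant spheres and no nonconstant discs on $L$. Fix a
wall around $L$ in the chart, and compute $C(b)$ with standard Hamiltonians.

\medskip\noindent\emph{Step 1. The map.}
Let $H$ be negative on $L$ and let $\gamma$ be an orbit of $H$. Consider Floer
solutions $u:(-\infty,0]\times S^1\to M$ which are asymptotic to $\gamma$ and
map the boundary to $L$. We use generic domain-dependent almost complex
structures equal to $J$ near the boundary. Since $L$ has Maslov class zero, the
solutions form a manifold of dimension $2-|\gamma|$. We orient it using the
translation-invariant spin structure on $L$. Put
\[
 w(u)=\int u^*\omega-\int_\gamma H
     =E_{\rm geo}(u)-\int_0^1H_t(u(0,t))\,dt>E_{\rm geo}(u).
\]
Let $m(u)\in H_1(L;\bZ)$ be the class of the boundary loop, oriented as in
Theorem~\ref{thm:torus}. Represent a basis of $H_*(L)$ by a point, two circles
and $L$ itself, and write $c^\vee$ for the class dual to a basis cycle $c$.
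Define
\[
 \cV(\gamma)=\sum_{\dim c=|\gamma|}\ \sum_{u(0,0)\in c}
 \pm T^{w(u)}z^{m(u)}\,c^\vee .
\]
A bound on $w$ bounds the energy, so by Gromov--Floer compactness the sum
converges in $\cA^*(b)^\oo$.

Disc bubbles would be $J$-holomorphic, so there are none. Sphere bubbles are
excluded as usual, and the cycles $c$ are closed. The one-dimensional spaces
therefore end only by breaking at the input, and $\cV d=0$. The same argument
applies to monotone $s$-dependent Hamiltonians which stay negative on $L$. It
shows that $\cV$ commutes with continuation up to a homotopy with positive
weights. We obtain a chain map $\cV:C(b)\to\cA^*(b)^\oo$, where the target has
zero differential.

\medskip\noindent\emph{Step 2. It is a quasi-isomorphism.}
By Lemma~\ref{lem:wall}, a half-cylinder with $w(u)<\hbar$ does not cross the
wall. Modulo $T^\hbar$, the map $\cV$ thus vanishes on the outer summands and
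agrees on the inner ones with the count in $T^*L$. It is a quasi-isomorphism
modulo $T^\hbar$ by Theorem~\ref{thm:torus}. Its cone is complete and
torsion-free, so Lemma~\ref{lem:approx} with $D=0$ shows that the cone is
acyclic.

\medskip\noindent\emph{Step 3. The BV operator.}
It suffices to work modulo an arbitrary power of $T$, where a class of degree
two is represented by a cocycle $\xi\in CF^2(H)$. Glue the family of cylinders
defining $\Delta$ to a half-cylinder. This gives a family of problems indexed
by $\theta\in S^1$. Rotate the domain by $\theta$. The data at the input become
independent of $\theta$, and the marked point moves around the boundary.

Now deform this family to the constant data used in Step~1, keeping the
Hamiltonians monotone and negative on $L$, and keeping $J$ near the boundary.
No disc bubbles off, and breaking at the input contributes nothing because
$d\xi=0$. The coefficient of $c^\vee$ in $\cV(\Delta\xi)$ therefore counts
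pairs $(u,\theta)$ in which $u$ is a rigid half-cylinder counted by $\cV(\xi)$
and $u(0,\theta)\in c$. For fixed $u$ the signed number of such $\theta$ is the
intersection number $m(u)\cdot c$. Up to an overall sign this is the formula
for $\Delta_0\cV(\xi)$.

Finally, $\Delta_0(E_1\wedge E_2)=0$, which gives the last assertion.
\end{proof}

\subsection{Polytopes}

We say that a polygon or polytope $Z$ is \emph{detected by its vertices} if, in
every degree, $H^*(C(Z))$ is the open unit ball of a complete norm on
$\cF^*(Z)$ and
\begin{equation}\label{eq:VN}
 \|\xi\|_Z=\max_{v\text{ vertex of }Z}\|\xi|_v\|_v .
\end{equation}
For these norms the product, the BV operator and restriction have norm at most
one, since they are defined over $\Lambda_0$.

\begin{corollary}\label{cor:leading}
Every regular polytope is detected by its vertices. In the setting of
Proposition~\ref{prop:local}, for small $\eps$ there are natural BV
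isomorphisms
\[
 \sigma_Q:\cF^*(Q)^\circ/T^\eps\longrightarrow\cA^*(Q)^\circ/T^\eps .
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:local}, restriction from $Q$ to its vertices is
injective on $H_\eps^*$. By Proposition~\ref{prop:fiber},
Lemma~\ref{lem:approx} applies to $C(Q)\to\bigoplus_vC(v)$ and gives the first
assertion. In particular $H^*(C(Q))$ is torsion-free, so
$H^*_\eps(Q)=\cF^*(Q)^\oo/T^\eps$. To pass from open to closed balls, multiply
by an arbitrarily small power of $T$ and decrease $\eps$.
\end{proof}

The tropical marking of \cite[\S4.1]{G} records the winding class, the class in
$H^*(L)$ and the action normalization of the local Floer classes. These are
computed inside the wall, so the marking is the reduction of $\sigma_Q$ modulo
$\Lambda_{>0}$. We call the image of an element under this reduction its
\emph{leading term}.

\begin{lemma}[Cousin problem]\label{lem:cousin}
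Let $Z=Z_1\cup Z_2$ and $Z_{12}=Z_1\cap Z_2$. Suppose that all four sets have
boundary in $B_\reg$ and are detected by their vertices. Then the sequence
\[
 0\longrightarrow A_Z^\oo\longrightarrow A_{Z_1}^\oo\oplus A_{Z_2}^\oo
 \longrightarrow A_{Z_{12}}^\oo\longrightarrow0
\]
is exact. The same holds for open balls of any radius and for the full
algebras.
\end{lemma}

\begin{proof}
Each vertex of $Z$ lies in $Z_1$ or $Z_2$, so restriction to $Z_1$ and $Z_2$ is
injective on $H^*(C(Z))$. The connecting maps in the Mayer--Vietoris sequence
therefore vanish.
\end{proof}

Nonzero integers have absolute value one in $\Lambda$. Hence $\exp(h)$ and
$\log(1+h)$ converge for $\|h\|<1$.

\begin{proof}[Proof of Theorem~\ref{thm:regular}\,\textup{(i)}]
Call units $\zeta_1,\zeta_2\in A_Q$ \emph{marked coordinates} if, at every
$b=(b_1,b_2)\in Q$, the element $T^{-b_i}\zeta_i$ has norm one and leading term
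$T^{-b_i}z_i$. This property passes to subpolytopes.

\medskip\noindent\emph{Step 1. Marked coordinates exist.}
Suppose first that each $b_i$ varies by less than $\eps$ on $Q$. Use $\sigma_Q$
to lift the multiples of $z_i$ and $z_i^{-1}$ by powers of $T$ which have norm
one. The product of the two lifts is $T^\lambda$, for some $\lambda<\eps$, plus
an error of norm at most $e^{-\eps}$. So the lifts are units. Since the error
is smaller than the monomial at every point of $Q$, rescaling gives marked
coordinates.

In general, subdivide $Q$ by a fine grid and induct on the number of grid lines
which cut it. Suppose that a line cuts $Q$ into $Q'$ and $Q''$, with marked
coordinates $\zeta'$ and $\zeta''$. On $Q'\cap Q''$ we have
$\|\zeta_i'/\zeta_i''-1\|<1$ by \eqref{eq:VN}. Lemma~\ref{lem:cousin} gives
$\log(\zeta_i'/\zeta_i'')=a'-a''$ with $a'\in A_{Q'}^\oo$ and
$a''\in A_{Q''}^\oo$. Then $\zeta_i'e^{-a'}$ and $\zeta_i''e^{-a''}$ glue, and
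so do their inverses. The results are marked coordinates on $Q$.

\medskip\noindent\emph{Step 2. Functions and polyvectors.}
Given marked coordinates, there is $q$ with $e^{-\eps}\le q<1$ such that at
every vertex $\sigma$ sends $T^{-b_i}\zeta_i$ to $T^{-b_i}z_i(1+h_i)$ with
$\|h_i\|\le q$. The same bound holds for all Laurent monomials. By
\eqref{eq:VN}, the homomorphism $A(Q)\to A_Q$ given by $z^m\mapsto\zeta^m$ is
contractive, and it is inverse to $\sigma_Q$ up to errors of norm at most $q$.
By completeness it is an isometric isomorphism.

For $v\in\cF^1(Q)$ and $w\in\cF^2(Q)$ put
\begin{equation}\label{eq:symbol}
 \Sigma(v)(f)=\{v,f\},\qquad \Sigma(w)(f,g)=-\{\{w,f\},g\}\qquad(f,g\in A_Q).
\end{equation}
The groups $\cF^j(Q)$ vanish for $j\notin\{0,1,2\}$, by
Corollary~\ref{cor:leading}. By the Leibniz and Jacobi identities, $\Sigma$ is
a homomorphism of Gerstenhaber algebras to the polyvector fields of
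$A_Q\simeq A(Q)$. Its coefficients in the logarithmic frame are obtained by
taking brackets with the $\zeta_i$ and dividing by them. Since $\sigma$
preserves brackets, $\Sigma$ agrees with $\sigma_Q$ up to errors of norm at
most $q$ at each vertex, and hence on $Q$. So $\Sigma$ is an isometric
isomorphism which respects the markings.

\medskip\noindent\emph{Step 3. The BV operator is a divergence.}
The operators $\Delta$ and $\Delta_0$ generate the same bracket, so their
difference is a derivation, given by contraction with a one-form
(compare \cite{Ko}). Under contraction with $\Omega_0$, the operator $\Delta$
therefore corresponds to $d+\alpha\wedge$, up to the usual signs. We have
$d\alpha=0$ because $\Delta^2=0$, and $\|\alpha\|<1$ because $\sigma_Q$
preserves the BV operator. Integrating term by term, write
\[
 \alpha=dh+a_1\,d\log\zeta_1+a_2\,d\log\zeta_2,\qquad \|h\|<1,\quad |a_i|<1 .
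\]
Restrict to a point $b\in Q$. Proposition~\ref{prop:fiber} gives a nonzero
$g\in A_b$ with $dg+g\alpha=0$. The Laurent coefficients $g_m$ of $ge^h$ then
satisfy $(m_i+a_i)g_m=0$. So each $a_i$ is an integer, and hence zero. Thus
$\Delta=\diver_\Omega$ for $\Omega=e^h\Omega_0$.

\medskip\noindent\emph{Step 4. Normalizing the coordinates.}
We use Moser's method. Rescale $\Omega$ so that $\Omega=(1+k)\Omega_0$, where
$\|k\|<1$ and $k$ has no constant term. The latter condition says that
$\Omega-\Omega_0$ is exact. Write $k=E_1h_1+E_2h_2$ with $\|h_i\|\le\|k\|$, and
replace $\zeta_i$ by $\zeta_ie^{h_i}$. The logarithmic form changes by an exact
form, and the new error $k$ has norm at most $\|k\|^2$. The iteration converges
to marked coordinates in which $\Delta=\Delta_0$.

Carry out these steps on $P$, and restrict the resulting coordinates to each
$Q\subset P$. Step~2 then gives the required natural isomorphisms.
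\end{proof}

\subsection{Gluing}

Write $X_Q$ for the Berkovich spectrum of an affinoid algebra $A_Q$. We glue
these spectra, and pass to rigid spaces by \cite[Theorem~1.6.1]{Be2}. The next
lemma will be used for the regular polytopes, with $B_0=B_\reg$, and later for
all of $\cP$, with $B_0=B$.

\begin{lemma}\label{lem:glue}
Suppose that each member $P$ of the collection has an affinoid algebra $A_P$
and a continuous surjection $p_P:X_P\to P$. Suppose that for $Q\subset P$,
restriction identifies $X_Q$ over $Q$ with an affinoid domain equal to
$p_P^{-1}(Q)$. Then the $X_P$ glue to a Hausdorff analytic space with a
continuous proper surjection $p$ to $B_0$, such that $p^{-1}(Q)=X_Q$. Finite
covers pull back to admissible covers.
\end{lemma}

\begin{proof}
The interiors of the members form a basis of $B_0$. The spaces
$p_P^{-1}(\inte P)$ and $p_{P'}^{-1}(\inte P')$ are identified over $\inte Q$
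for every $Q\subset P\cap P'$. These identifications are induced by
restriction, so they are compatible and satisfy the cocycle condition. Glue
along these open sets.

Let $b$ be a boundary point of a member $Q$. Choose a small regular polytope
$R$ around $b$ such that $Q\cap R$ is a regular polytope. Over $Q\cap R$, both
$X_Q$ and the glued space equal $X_{Q\cap R}$. Hence $p^{-1}(Q)=X_Q$. The space
is Hausdorff because each $X_Q$ is. A compact subset of $B_0$ is covered by
finitely many members, which gives properness. A finite cover of a Berkovich
affinoid by affinoid domains is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}\,\textup{(ii)} and
\textup{(iii)}]
By (i), the inclusion $Q\subset P$ induces
$\Log^{-1}(Q)\subset\Log^{-1}(P)$. Subpolytopes separate points, so the map
$X_P\to P$ is determined by the restriction maps and does not depend on the
chart. Lemma~\ref{lem:glue} gives (ii). The comparison \eqref{eq:symbol} is
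also intrinsic.

Let $\zeta$ and $\zeta'$ be the coordinates from (i) for two oriented charts,
restricted to a common two-dimensional polytope. By \eqref{eq:units},
$\zeta_i'=c_i\zeta^{m_i}e^{h_i}$ with $\|h_i\|<1$. Taking absolute values shows
that $(m_1,m_2)$ is the linear part of the change of chart, so its determinant
is one. The two logarithmic forms therefore differ by an exact form. They have
the same divergence $\Delta$, so their ratio is constant. Comparing constant
Laurent coefficients shows that the ratio is one. These forms glue to
$\Omega_\reg$, which is thus independent of all choices.
\end{proof}

\section{Detection by vertices}\label{sec:detection}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. A
\emph{singular polygon} is a disk with one singular value $s$, lying in its
interior, whose boundary consists of at least three rational segments meeting
in convex Delzant corners. We do not require a conical structure.

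\begin{theorem}\label{thm:detect}
Every singular polygon $P$ is detected by its vertices. In particular
$H^j(C(P))=0$ for $j\notin\{0,1,2\}$.
\end{theorem}

Two disks whose only singular value is $s$ contain a common smaller such disk,
and $\pi$ is a torus bundle over the annuli in between. So $(T)_0$, $(T)_1$ and
$(T)_2$ hold for all of them, and for every regular fiber they contain.

\begin{lemma}\label{lem:topology}
The map $H^j(K_P)\to H^j(L)$ is injective for all $j$, and nonzero for $j=2$.
\end{lemma}

\begin{proof}
The space $K=K_P$ is a compact oriented four-manifold, connected by $(T)_0$.
Its boundary is a torus bundle over a circle. By $(T)_1$ the map
$H_1(\partial K)\to H_1(K)$ is onto. Hence $H_0(K,\partial K)$ and
$H_1(K,\partial K)$ vanish, and by duality $H^j(K)=0$ for $j\ge3$.

The class in $H^1(\partial K)$ pulled back from the circle is nonzero and
vanishes on $L$. By $(T)_1$ it does not extend to $K$. Its coboundary in
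$H^2(K,\partial K)$ is therefore nonzero. This coboundary is dual to $\pm[L]$,
so $[L]\ne0$ in $H_2(K)$.
\end{proof}

\subsection{Cutting off a strip}\label{subsec:strip}

Let $e$ be an edge of $P$. Let $x$ be the primitive integral affine function
near $e$ which vanishes on $e$ and increases inward. For small $d>0$, the part
$S_d=\{0\le x\le d\}$ of $P$ near $e$ is a regular quadrilateral with two sides
on the neighboring edges. The closure $P^d$ of its complement is again a
singular polygon. We call such a width $d$ \emph{available}, and put
$F_d=S_d\cap P^d$.

By the Delzant condition, the endpoints of the segment $F_t=\{x=t\}$ move with
integral velocity as $t$ varies. The minimum of $\langle m,\cdot\rangle$ on
$F_t$ is attained at the same end for all $t$. Hence
\begin{equation}\label{eq:slope}
 \|z^m\|_{F_t}=e^{-\nu(m)t}\,\|z^m\|_e\qquad\text{for some }\nu(m)\in\bZ .
\end{equation}
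By Theorem~\ref{thm:regular}, for every $\eps$ and every polytope $Q$ in a
strip we have $H^*_\eps(Q)=\cA^*(Q)^\oo/T^\eps$. A class is zero in this group
exactly when its norm is less than $e^{-\eps}$.

\begin{lemma}\label{lem:cut}
Suppose that $d+\eps$ is available.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $H^*_\eps(P)\to H^*_\eps(P^d)\oplus H^*_\eps(S_d)$ is injective.
\item A class in $H^*_\eps(P)$ which vanishes at both endpoints of $e$ vanishes
on $S_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), by Mayer--Vietoris it suffices to show that
$H^*_\eps(P^d)\oplus H^*_\eps(S_d)\to H^*_\eps(F_d)$ is onto. The target is
spanned by terms $cz^m\otimes\alpha$, with $\alpha\in H^*(L)$, of norm less
than one on $F_d$. If $\nu(m)\le0$, the term has the same norm on $S_d$ and so
comes from $S_d$. If $\nu(m)\ge1$, it has the same norm on the next strip
$S'=\{d\le x\le d+\eps\}$, and norm less than $e^{-\eps}$ on $F_{d+\eps}$. It
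thus defines a class on $S'$ which vanishes on $F_{d+\eps}$. By Mayer--Vietoris
for $P^d=S'\cup P^{d+\eps}$, this class extends to $P^d$.

For (ii), represent the restriction of the class to $S_{d+\eps}$ by a Laurent
series of norm less than one. A term with $\nu(m)\ge0$ attains its norm at an
endpoint of $e$, where it is less than $e^{-\eps}$ by assumption. A term with
$\nu(m)\le-1$ has norm less than $e^{-\eps}$ on $S_d$ by \eqref{eq:slope}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:detect}}

Cut a strip off each edge of $P$ in turn, and let $P'\subset\inte P$ be the
result. Let $U$ be one further strip of $P'$. Choose each width so that twice
that width is available. Let $N_1$ be the preimage of a smooth disk in
$\inte U$. Let $N_2$ be the preimage of a smooth disk in $\inte P$ containing
$P'$ in its interior. Take $\eps$ smaller than all the widths, and small enough
for Proposition~\ref{prop:constant} with $(K_1,K_2,K_3)=(K_U,K_{P'},K_P)$.

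Let $\xi\in H^j_\eps(P)$ vanish at all vertices. By Lemma~\ref{lem:cut}\,(ii)
it vanishes on the first strip, and hence at all vertices of the cut polygon.
By induction it vanishes on every strip, including $U$. By
Lemma~\ref{lem:cut}\,(i), we have $\xi=0$ provided that $\xi|_{P'}=0$.

The ordinary restriction of $\mathsf r_2(\xi)$ to $N_1$ is
$\mathsf r_1(\xi|_U)=0$. Lemma~\ref{lem:topology} gives $\mathsf r_2(\xi)=0$,
and so $\xi|_{P'}=\mathsf i\,\mathsf r_2(\xi)=0$. Thus
$H^j_\eps(P)\to\bigoplus_vH^j_\eps(v)$ is injective for all $j$. The theorem
follows from Lemma~\ref{lem:approx} and Proposition~\ref{prop:fiber}.\qed

\section{The Floer algebra of a polygon}\label{sec:algebra}

Let $P$ be a singular polygon with edges $e_1,\dots,e_n$ in cyclic order and
vertices $v_i=e_i\cap e_{i+1}$. Put $U_\partial=p_\reg^{-1}(\partial P)$. By
Theorem~\ref{thm:detect}, $A_P$ is a Banach algebra. Floer restriction defines
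a map
\[
 j_P:p_\reg^{-1}(P\setminus\{s\})\longrightarrow X_P .
\]
We call a cut of width $t$ \emph{shallow} if $2t$ is available.

\begin{theorem}\label{thm:algebra}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Restriction $A_P\to\Gamma(U_\partial,\cO)$ is an isomorphism. The algebra
$A_P$ is a two-dimensional integrally closed domain and is strictly affinoid.
\item There are $z_1,\dots,z_n\in A_P$ such that the distinct monomials
$z_i^az_{i+1}^b$, with $a,b\ge0$, form an orthonormal basis. If a singular
polygon $P'$ lies in $\inte P$, then $\|z_i\|_{P'}<1$ for all $i$.
\item For a shallow cut, restriction identifies $X_{P^t}$ with a Weierstrass
domain and $X_{S_t}$ with a Laurent domain, and these cover $X_P$. The point
$j_P(y)$ lies in $X_{P^t}$ if and only if $p_\reg(y)\in P^t$.
\end{enumerate}
\end{theorem}

\subsection{Edge functions}

Let $d$ be available at an edge $e$, and put $q=e^{-2d/3}$. A monomial in
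marked coordinates gives a unit $\zeta\in A_{S_d}$ with $|\zeta|=e^{-x}$. Its
norm on $F_d$ is $e^{-d}<q$. By Lemma~\ref{lem:cousin} we can write
$\zeta|_{F_d}=a-a'$, where $a\in A_{P^d}$ and $a'\in A_{S_d}$ have norm less
than $q$. The elements $a$ and $\zeta+a'$ then glue to $z\in A_P$ with
\begin{equation}\label{eq:edge}
 \|z-\zeta\|_{S_d}<q,\qquad\|z\|_{P^d}<q .
\end{equation}
We call $z$ an \emph{edge function}. It has norm one. Its norm is less than one
at every regular point outside $e$.

\subsection{The monomial basis}\label{subsec:basis}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}\,\textup{(i)} and
\textup{(ii)}]
Choose an edge function $z_i$ for each $e_i$, and let $q<1$ be the largest of
the bounds in \eqref{eq:edge}. The estimate on $P'$ follows from \eqref{eq:VN}.
Near $v_i$, the functions $z_i$ and $z_{i+1}$ are units with absolute values
$e^{-x_i}$ and $e^{-x_{i+1}}$. By \eqref{eq:units} and the Delzant condition,
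their Laurent monomials form an orthonormal basis of $A_{v_i}$.

The algebra $\mathcal B=\Gamma(U_\partial,\cO)$ consists of the tuples in
$\prod_iA_{e_i}$ which agree at the vertices. Give it the maximum of the vertex
norms. Then $A_P\to\mathcal B$ is isometric by \eqref{eq:VN}. Let $I$ index the
monomials $z^\gamma$ in (ii). For each $\gamma\in I$, choose a vertex lying on
all the edges whose functions occur in $z^\gamma$. For $f\in\mathcal B$, let
$R_\gamma(f)$ be the coefficient of $z^\gamma$ in the Laurent expansion of $f$
at that vertex. This defines a contraction $R:\mathcal B\to c_0(I,\Lambda)$.

We claim that $R$ is isometric. Let $\|f\|=1$, and expand $f$ on each edge in
marked coordinates. A term of norm one at $v_i$ cannot grow along $e_i$ or
$e_{i+1}$. The leading term of $f$ at $v_i$ is therefore a polynomial in $z_i$
and $z_{i+1}$. The part of it which does not involve $z_{i+1}$ comes from the
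terms of constant norm along $e_i$, so it reappears unchanged at $v_{i-1}$. In
particular the constant term is the same at all vertices. Every coefficient of
each of these polynomials is thus the reduction of some $R_\gamma(f)$. One of
them is nonzero, which proves the claim.

At a vertex lying on all the edges occurring in $z^\gamma$, this monomial is a
Laurent basis element. At any other vertex its norm is at most $q$, by
\eqref{eq:edge}. The composite
\[
 c_0(I,\Lambda)\xrightarrow{\ (c_\gamma)\mapsto\sum c_\gamma z^\gamma\ }
 A_P\longrightarrow\mathcal B\xrightarrow{\ R\ }c_0(I,\Lambda)
\]
therefore differs from the identity by an operator of norm at most $q$, and is
an isometric bijection. The last two arrows are isometric injections, so all
three arrows are isometric bijections. This proves (ii) and the equality
$A_P=\mathcal B$. It also shows that $A_P$ is a quotient of a Tate algebra in
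$n$ variables.

Restriction from an edge to either endpoint is injective. Going around the
boundary, we see that $A_P$ embeds in each of the integrally closed domains
$A_{e_i}$. A fraction which is integral over $A_P$ lies in every $A_{e_i}$, and
these elements agree at the vertices. So it lies in $\mathcal B=A_P$. Finally,
the integral affinoid $X_P$ has dimension two because, by (iii) below, it
contains the affinoid domain $X_{S_t}$.
\end{proof}

\subsection{Shallow localization}\label{subsec:shallow}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}\,\textup{(iii)}]
Put $d=2t$, take $z$ as in \eqref{eq:edge}, and put $f=T^{-t}z$. Since
$q<e^{-t}$, we have $\|f\|_{P^d}<1$. On $X_{S_d}$, the condition $|f|\ge1$ is
equivalent to $x\le t$, and $|f|\le1$ is equivalent to $x\ge t$. In particular
$\|f\|_{P^t}\le1$.

Lemma~\ref{lem:cousin} controls norms, so its sequence stays exact when we
adjoin a Tate variable $\tau$. For $r=d$ and $r=t$ we obtain exact sequences
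\[
 0\longrightarrow A_P\langle\tau\rangle\longrightarrow
 A_{P^r}\langle\tau\rangle\oplus A_{S_r}\langle\tau\rangle\longrightarrow
 A_{F_r}\langle\tau\rangle\longrightarrow0 .
\]
Take $r=d$ and multiply by $1-f\tau$. This element is invertible over $P^d$ and
over $F_d$. By the snake lemma,
\[
 A_P\langle\tau\rangle/(1-f\tau)\simeq
 A_{S_d}\langle\tau\rangle/(1-f\tau)=A_{S_t}.
\]
Next take $r=t$ and multiply by $\tau-f$, which is injective on the domain
$A_{F_t}\langle\tau\rangle$. Over $P^t$, $S_t$ and $F_t$ the cokernels are
$A_{P^t}$, $A_{F_t}$ and $A_{F_t}$. The snake lemma gives an exact sequence
\[
 0\longrightarrow A_P\langle\tau\rangle/(\tau-f)\longrightarrow
 A_{P^t}\oplus A_{F_t}\longrightarrow A_{F_t}\longrightarrow0,
\]
so its first term is isomorphic to $A_{P^t}$. Thus $X_{S_t}=\{|f|\ge1\}$ and
$X_{P^t}=\{|f|\le1\}$. The assertion about $j_P$ follows from the description
of $|f|$ above.
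\end{proof}

\section{Extension over the singular value}\label{sec:radial}

We now shrink a polygon to its singular value by shallow cuts. The strips
recover the regular mirror, and what remains is the fiber over $s$.

\begin{theorem}\label{thm:radial}
Let $P\in\cP$ be singular. There is a continuous surjection $p_P:X_P\to P$ with
the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $j_P$ is an isomorphism over $P\setminus\{s\}$ from the regular
mirror to $p_P^{-1}(P\setminus\{s\})$.
\item For $r<1$, the space $X_{P_r}$ is a Weierstrass domain in the analytic
interior of $X_P$.
\item For $Q\in\cP$ contained in $P$, restriction identifies $X_Q$ over $Q$
with the affinoid domain $p_P^{-1}(Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $r_0>0$. By compactness, a single width is available at every edge of every
polygon obtained from some $P_r$, $r\ge r_0$, by sufficiently small parallel
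displacements of the edges. We can therefore pass from $P$ to $P_{r_0}$ by
finitely many shallow cuts, moving one edge at a time. Continuing in this way
gives polygons $P=P^{(0)}\supset P^{(1)}\supset\cdots$ which shrink to $s$, and
strips $S^{(0)},S^{(1)},\dots$. The sequence can be made to pass through any
prescribed $P_r$.

Write $X^{(k)}=X_{P^{(k)}}$. By Theorem~\ref{thm:algebra}\,(iii) these are
nested Weierstrass domains, and
\[
 X^{(k)}=X^{(k+1)}\cup X_{S^{(k)}},\qquad
 j_P(y)\in X^{(k)}\iff p_\reg(y)\in P^{(k)} .
\]
Hence the image of $j_P$ is the complement of $X_s=\bigcap_kX^{(k)}$. The set
$X_s$ is nonempty by compactness. If $j_P(y)=j_P(y')$, then $p_\reg(y)$ and
$p_\reg(y')$ leave the sequence of polygons at the same step. Both then lie in
one strip, over which $j_P$ is an embedding. So $j_P$ is injective. It embeds
each $X_{S^{(k)}}$ as an affinoid domain, and therefore embeds every finite
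union of them as an analytic domain.

Define $p_P$ to be $p_\reg j_P^{-1}$ outside $X_s$ and to be $s$ on $X_s$. This
does not depend on the cuts, and $p_P^{-1}(P^{(k)})=X^{(k)}$. For a closed set
$Z\subset P$, the preimage of $Z\cup P^{(k)}$ is the union of $X^{(k)}$ and of
closed subsets of finitely many $X_{S^{(i)}}$, so it is closed. If $s\in Z$,
the preimage of $Z$ is the intersection of these sets. If $s\notin Z$, then $Z$
lies in finitely many strips. In both cases $p_P^{-1}(Z)$ is closed, so $p_P$
is continuous. This proves (i), and it proves (iii) when $Q$ is regular or
$Q=P_r$.

The $z_i$ of Theorem~\ref{thm:algebra}\,(ii) are affinoid generators of $A_P$
with norm less than one on $P_r$. By the criterion of \cite[\S2.5]{Be1}, the
domain $X_{P_r}$ lies in the analytic interior of $X_P$. This proves (ii).

Finally let $Q\subset P$ be any singular member of $\cP$. The map $X_Q\to X_P$
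commutes with $j_Q$ and $j_P$. It sends the fiber over $s$ into every
$X_{P_r}$, because some $Q_{r'}$ lies in $P_r$. So it commutes with the
projections, and it is an isomorphism over $Q\setminus\{s\}$. Choose radii with
$Q_b\subset P_a\subset Q$. Over $\inte Q_b$, consider the maps
\[
 X_{Q_b}\longrightarrow X_{P_a}\longrightarrow X_Q\longrightarrow X_P .
\]
The composite of the first two and the composite of the last two are
isomorphisms there, by the cases of (iii) already proved. Hence all three maps
are isomorphisms there. This proves (iii) in general.
\end{proof}

By Lemma~\ref{lem:glue} we obtain a normal surface $Y$ and a continuous proper
surjection $p:Y^{\rm Berk}\to B$, with $p^{-1}(Q)=X_Q$ for all $Q\in\cP$.

\section{Higher-degree Floer cohomology}\label{sec:higher}

Let $P\in\cP$ be singular, and write $A=A_P$ and $X=X_P$. It remains to extend
the volume form over $X$ and to compare $\cF^*(P)$ with polyvector fields.

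\begin{theorem}\label{thm:higher}
The form $\Omega_\reg$ over $P\setminus\{s\}$ extends uniquely to a generator
$\Omega$ of the canonical sheaf of $X$, and $X$ is Gorenstein. Formula
\eqref{eq:symbol} defines an injective BV homomorphism
$\Sigma_P:\cF^*(P)\to\Gamma(X,\PV^{[*]}_X)$ which commutes with restriction. It
is bijective outside degree one. Its cokernel in degree one has finite length
and is supported at the singular points of $X$.
\end{theorem}

\begin{proof}
\emph{Step 1. Extension from the boundary.}
Let $\Omega_A^1$ be the finite module of analytic differentials. The module
$D^k=\operatorname{Hom}_A(\wedge^k\Omega^1_A,A)$ is reflexive and agrees with
$\wedge^kT_X$ on the smooth locus. By normality it equals
$\Gamma(X,\PV_X^{[k]})$. A finite presentation of $\wedge^k\Omega_A^1$ exhibits
$D^k$ as the kernel of a matrix over $A$. On the smooth analytic domain
$U_\partial\subset X$, the sheaf $\wedge^kT$ is the kernel of the same matrix.
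Since $\Gamma(U_\partial,\cO)=A$, restriction is an isomorphism
\begin{equation}\label{eq:hartogs}
 \Gamma(X,\PV_X^{[k]})\simeq\Gamma(U_\partial,\wedge^kT).
\end{equation}
In particular $\PV^{[2]}_X$ is freely generated by a bivector $\Pi$ which is
dual to $\Omega_\reg$ on $U_\partial$. Its dual $\Omega$ generates the
canonical sheaf. A normal surface is Cohen--Macaulay, so $X$ is Gorenstein.

If $\Omega=\Omega_\reg$ over one point of a regular polytope $Q\subset P$, then
equality holds over all of $Q$, because $A_Q\to A_b$ is injective for $b\in Q$.
Since $P\setminus\{s\}$ is connected, $\Omega$ extends $\Omega_\reg$.
Uniqueness follows from \eqref{eq:hartogs}.

\medskip\noindent\emph{Step 2. The comparison map.}
Restrict a Floer class to the edges and apply Theorem~\ref{thm:regular}. By
\eqref{eq:hartogs} this defines $\Sigma_P$, and it is given by
\eqref{eq:symbol}. It is a BV homomorphism because the identities can be
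checked on $U_\partial$. It is injective by Theorem~\ref{thm:detect}. It is the
identity in degree zero, and both sides vanish outside degrees $0,1,2$. For
$Q\subset P$ in $\cP$, the differentials of elements of $A$ generate
$\Omega^1_{A_Q}$, since $X_Q$ is an affinoid domain in $X$. As restriction
preserves brackets, it commutes with $\Sigma$.

\medskip\noindent\emph{Step 3. Degree two.}
Let $P^+\in\cP$ be a slight outward dilate of $P$, and let $q<1$ bound the
norms on $P$ of the edge functions of $P^+$. Choose a two-dimensional regular
polytope $U\subset P$. Apply Proposition~\ref{prop:constant} with $K_1=K_U$ and
$K_2=K_{P^+}$. For $N_1$ and $N_2$ take the preimages of a smooth disk in
$\inte U$ and of a smooth disk slightly larger than $P^+$. Take $\eps$ small,
with $e^{-\eps}>q$.

By Lemma~\ref{lem:topology} there is $\eta\in H^2(N_2)$ with nonzero
restriction to $N_1$. The class
$\mathsf i(\eta\otimes T^{\eps/2})\in H^2_\eps(P^+)$ then has nonzero
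restriction to $U$. Since $H^3(C(P^+))=0$, it lifts to a class
$w\in\cF^2(P^+)$ with
\[
 \|w\|_{P^+}<1,\qquad\|w\|_U\ge e^{-\eps}.
\]
Write $\Sigma(w)=a\Pi$. In marked coordinates $\Pi$ is the logarithmic frame,
so $a\in A_{P^+}$ satisfies the same two inequalities. Let $c$ be the constant
term of $a$ in the monomial basis of $A_{P^+}$. Then
$\|a-c\|_P\le q<e^{-\eps}$, and hence $|c|\ge e^{-\eps}$. So $a$ is a unit on
$P$, and $w_P=a^{-1}w|_P$ satisfies $\Sigma_P(w_P)=\Pi$. Thus $\Sigma_P$ is
onto in degree two.

\medskip\noindent\emph{Step 4. Degree one.}
The image of $\cF^1(P)$ is an $A$-submodule of $D^1$. For each $f\in A$ it
contains $\Sigma_P\{w_P,f\}$, the Hamiltonian vector field of $f$ for $\Pi$. On
the smooth locus $\Pi$ is nondegenerate and the $df$ generate the cotangent
sheaf, so these fields generate the tangent sheaf. The cokernel is therefore a
finite module supported on the singular locus of a normal affinoid surface.
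That locus is finite, so the cokernel has finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The surface $Y$ and its projection were constructed at the end of
Section~\ref{sec:radial}, and Lemma~\ref{lem:glue} gives (ii). By
Theorem~\ref{thm:higher}, the surface is Gorenstein and the local extensions of
$\Omega_\reg$ glue to a unique trivialization of its canonical sheaf.
Theorems~\ref{thm:regular} and~\ref{thm:higher} give (iii).

Let $P\in\cP$ be two-dimensional. If $P$ is regular, let $P_r$ be its dilates
about an interior point. In both the regular and the singular case,
$p^{-1}(\inte P)$ is exhausted by the affinoids $X_{P_r}$ with $r<1$. Each of
them is a Weierstrass domain in the analytic interior of every larger one. This
is clear for torus domains, and otherwise it is Theorem~\ref{thm:radial}\,(ii).
Hence $p^{-1}(\inte P)$ is Stein in the sense of \cite{MP} and has no boundary.
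The sets $\inte P$ form a basis of $B$, which completes the proof of (i).
\end{proof}

\end{document}
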